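\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Act}{\mathit{Act}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\rec}[1]{\mathrm{rec}\,#1\;}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wt}[1]{\xRightarrow{#1}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\ug}{\vartriangleright}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\ax}[1]{\textbf{\upshape #1}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\mv}[1]{\langle #1\rangle}
\newcommand{\psum}{{\textstyle\bigoplus}}

\title{Axiomatising Infinitary Probabilistic Weak Bisimilarity:\\
A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

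\begin{document}
\maketitle

\begin{abstract}
Weak bisimilarity identifies concurrent processes that differ only in their
internal activity. For probabilistic processes, its infinitary version hides
such activity even when it has no bound, provided that it ends almost surely.
Fischer and van Glabbeek proposed axioms for the induced congruence on
finite-state behaviours, with a theorem asserting soundness and completeness.
We show that this theorem needs a correction. The axioms are sound, and complete
for guarded expressions, but they miss an identity involving nested unguarded
recursion. Generalising one axiom makes them complete for all expressions.
We give a short, self-contained proof of the corrected theorem.
\end{abstract}

\section{Introduction}

An axiomatisation of a process equivalence reduces the comparison of behaviours
to calculation with expressions. The model for such results is Milner's
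axiomatisation of weak congruence for finite-state behaviours \cite{Mil89}.
For Segala's probabilistic automata \cite{Seg95}, Bandini and Segala treated
recursion-free expressions \cite{BS01}, and Deng, Palamidessi and Pang treated
guarded recursion with finitary weak transitions \cite{DPP05}. Branching
bisimilarity has been axiomatised without recursion \cite{GGV}.

Fischer and van Glabbeek \cite{FvG} consider infinitary weak transitions and
unrestricted recursion. Their main theorem says that their axioms derive $E=F$
exactly when $E$ and $F$ are weakly congruent. \emph{As stated, its completeness
half is false.} We prove that the valid closed identity
\begin{equation}\label{eq:missing}
 \rec X\rec Y\bigl(a.\nil+\tau.(X\oplus_{1/2}\tau.(X\oplus_{1/2}Y))\bigr)
 \;=\;\tau.a.\nil
\end{equation}
has no derivation from those axioms. We therefore add one law, \ax{R7}, which
generalises their \ax{R4}, and prove soundness and completeness for the same
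language and the same congruence. The proof also shows that the original axioms
are sound, and complete for guarded expressions. We know of no other proof of
these facts since \cite{FvG}, and of no earlier report of the problem.

Three changes account for the shortness of the proof.
\begin{itemize}
\item \emph{Soundness} is checked on real numbers. Each expression receives a
value under a reward test, and guarded recursion becomes a contraction of the
half-line. This replaces the up-to techniques of \cite{FvG} and its
decomposition of infinite derivations along substitutions.
\item \emph{Saturation} is Gaussian elimination. A weak transition amounts to
one linear equation with finitely many terms, which we remove one at a time.
This replaces stationary transition trees and the finite generability theorem
behind them.
\item \emph{Equation systems} need not be guarded or joined. We solve a single
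system, the quotient by bisimilarity, and compare expressions with its solution
by structural induction. This replaces the product construction, the theory of
cuts, and every proof that a system remains guarded.
\end{itemize}
Beyond routine facts about syntax, we use only that finitely generated cones in
$\mathbb R^n$ are closed, and that a compact convex set can be strictly
separated from a point outside it.

Several ingredients are borrowed. The description of weak transitions by flows
is due to Hermanns and Turrini \cite{HT12}. Liu and Yu \cite{LY20} replaced
Milner's merging of equation systems by minimal solutions in the
nonprobabilistic case, and Grabmayer and Fokkink \cite{GF20} use the bisimulation
collapse to a similar end. Optimal values as least fixed points belong to Markov
decision theory \cite{Put94}, separation by rewards is used in \cite{DGMZ07},
and proving soundness by showing that derivability is a bisimulation is familiar
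from coalgebra \cite{SBR10}. The derived laws of Lemma~\ref{lem:laws} distil
calculations in \cite{FvG}. Theorem~\ref{thm:guard} and Lemma~\ref{lem:exist}
follow Milner \cite{Mil89}.

Section~\ref{sec:def} fixes the setting and Section~\ref{sec:ax} states the
axioms and the result. Sections~\ref{sec:sound} and~\ref{sec:compl} treat
soundness and completeness. Section~\ref{sec:counter}, on which nothing before
it depends, shows that \eqref{eq:missing} needs the new law.
Section~\ref{sec:concl} concludes.

\section{Definitions}\label{sec:def}

\subsection{Probability theory}

A \emph{subdistribution} $\mu$ is a finitely supported nonnegative function of
total mass $|\mu|\le1$, and a \emph{distribution} if $|\mu|=1$. We write
$\delta_s$ for a point mass and $f(\mu)=\sum_s\mu(s)f(s)$ for real-valued $f$.
A relation $\mathcal R$ is lifted by putting
$\sum_ip_i\delta_{s_i}\mathrel{\mathcal R}\sum_ip_i\delta_{t_i}$ whenever
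$s_i\mathrel{\mathcal R}t_i$ for all $i$. Lifting commutes with composition.
A lifted equivalence relates the subdistributions that agree on the mass of
every class.

\subsection{Process algebra}

The set $\Act$ of actions contains $\tau$ and at least one visible action $a$.
With $\alpha\in\Act$ and $0<p<1$, expressions and probabilistic expressions are
\[
 E::=\nil\mid X\mid\alpha.P\mid\rec XE\mid E+E,
 \qquad P::=\partial(E)\mid P\oplus_pP .
\]
We omit $\partial$, and write $P$ as $\psum_ip_iE_i$; it denotes the
distribution $\sum_ip_i\delta_{E_i}$. The symbol $\equiv$ is identity up to
renaming of bound variables. Substitutions, written $E\sigma$ or $E\{G/X\}$,
avoid capture.

Transitions are generated as follows. We have $\alpha.P\tr\alpha\mu$ if $P$
denotes $\mu$. A sum has the transitions of both summands, and $\rec XE$ has
those of its \emph{unfolding} $E\{\rec XE/X\}$. To treat open expressions
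directly, we add $X\tr X\delta_\nil$. A \emph{label} $\alpha$ is thus an action
or a variable. Routine inductions give two facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The transitions of $E\sigma$ are $E\sigma\tr\alpha\mu\sigma$ for
$E\tr\alpha\mu$ with $\alpha\in\Act$, together with those of $\sigma(X)$ for
each $X$ with $E\tr X\delta_\nil$.
\item Every expression has finitely many transitions and lies in a \emph{state
space}, meaning a finite set that contains all successors of its members.
\end{enumerate}

\subsection{Weak transitions}

A \emph{combined transition}
$\sum_ip_i\delta_{E_i}\tr\alpha\sum_ip_i\mu_i$ is made of transitions
$E_i\tr\alpha\mu_i$. Like a lifted relation, it splits along any decomposition
of its left-hand side. A \emph{derivation} \cite{DGHM09} is a sequence of
subdistributions $\mu_k=\mu_k^\to+\mu_k^\times$ with
$\mu_k^\to\tr\tau\mu_{k+1}$. We write $\mu_0\To\nu$ if
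$\nu=\sum_k\mu_k^\times$ for some derivation and $|\nu|=|\mu_0|$. Derivations
that lose mass never match a transition, so excluding them does not affect
bisimilarity. The \emph{truncations} $\mu_k+\sum_{j<k}\mu_j^\times$ converge to
$\nu$.

Let $\wt\alpha$ be the composite ${\To}{\tr\alpha}{\To}$. Let $\wt{\hat\alpha}$
be $\To$ if $\alpha=\tau$, and $\wt\alpha$ otherwise. On the left of a weak
transition, $E$ stands for $\delta_E$.

\begin{lemma}[Flows, cf.\ \cite{HT12}]\label{lem:flow}
$\mu\To\nu$ if and only if
\begin{equation}\label{eq:flow}
 \nu=\mu+\sum_{i=1}^nx_i(\eta_i-\delta_{E_i})
\end{equation}
for some $n\ge0$, reals $x_i>0$ and transitions $E_i\tr\tau\eta_i$.
The $E_i$ can be taken in any state space containing the support of $\mu$.
\end{lemma}
\begin{proof}
The vectors $\eta-\delta_E$, for the transitions $E\tr\tau\eta$ of such a state
space, generate a closed cone. Each truncation differs from $\mu$ by an element
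of this cone, hence so does $\nu$.

Conversely, put $m=\nu+\sum_ix_i\delta_{E_i}=\mu+\sum_ix_i\eta_i$. In a state
$E$ with $m(E)>0$, stop with probability $\nu(E)/m(E)$, and take each transition
$i$ with $E_i\equiv E$ with probability $x_i/m(E)$. This gives a derivation
$\mu_k=T^k\mu$, where $T$ is a nonnegative matrix with $Tm=m-\mu$. Hence
$\sum_{j<k}\mu_j=m-T^km\le m$. So $\mu_k\to0$, no mass is lost, and
$\sum_k\mu_k^\times\le\nu$. Equality holds because $|\nu|=|\mu|$.
\end{proof}

Thus $\To$ is reflexive, transitive and linear, and on any state space it is a
topologically closed relation. We use these properties without comment.

\begin{lemma}[First step]\label{lem:first}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $E\To\gamma$, then $\gamma=q\delta_E+(1-q)\gamma'$, where $q=1$ or
$\delta_E\tr\tau\To\gamma'$.
\item If $E\To\tr\alpha\eta$, then $\eta$ is a convex combination of
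distributions $\eta'$ with $\delta_E\tr\alpha\eta'$ or
$\delta_E\tr\tau\To\tr\alpha\eta'$. In particular, $\tau.F\wt\alpha\nu$ implies
$F\wt{\hat\alpha}\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $q=|\mu_0^\times|$ and rescale the rest of the derivation. For
(ii), split the $\alpha$-transition along (i).
\end{proof}

\subsection{Weak bisimilarity and weak congruence}

\begin{definition}
A relation $\mathcal R$ is a \emph{weak bisimulation} if, for
$E\mathrel{\mathcal R}F$, each $E\tr\alpha\mu$ is matched by some
$F\wt{\hat\alpha}\nu$, and each $F\tr\alpha\nu$ by some $E\wt{\hat\alpha}\mu$,
with $\mu\mathrel{\mathcal R}\nu$. \emph{Weak bisimilarity} $\approx$ is the
largest one. \emph{Weak congruence} $E\simeq F$ holds if each transition
$\tr\alpha\mu$ of either expression is matched by a weak transition
$\wt\alpha\nu$ of the other with $\mu\approx\nu$.
\end{definition}

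\begin{lemma}\label{lem:transfer}
If $\mu\approx\nu$ and $\mu\wt{\hat\alpha}\mu'$, then
$\nu\wt{\hat\alpha}\nu'$ for some $\nu'$ with $\mu'\approx\nu'$. Hence
$\approx$ is an equivalence. It contains $\simeq$.
\end{lemma}
\begin{proof}
Combined transitions are matched by linearity. By induction, the $k$th
truncation of a derivation from $\mu$ is matched by some $\nu\To\nu_k$. A limit
point of the $\nu_k$ matches the whole derivation, since $\To$ and the lifting
of $\approx$ are closed on a state space. For $\alpha\ne\tau$, compose three
matches. It follows that the composite ${\approx}{\approx}$ is a weak
bisimulation. So is ${\approx}\cup{\simeq}$, by definition.
\end{proof}

On closed expressions these are the relations of \cite{FvG}. There, open
expressions are congruent when all their closed instances are. The next lemma,
proved by the standard device of long chains, lets us work with $\simeq$
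instead.\footnote{A visible action is needed here, and implicitly in
\cite{FvG}: for $\Act=\{\tau\}$, all closed instances of the underivable
equation $\tau.X=\tau.\nil$ are valid.}

\begin{lemma}\label{lem:open}
If $E\sigma\simeq F\sigma$ for all closed substitutions $\sigma$, then
$E\simeq F$.
\end{lemma}
\begin{proof}
Take a state space $S\ni E,F,\nil$, with $n$ elements and free variables
$X_1,\dots,X_k$. Let $B_j\equiv a.\cdots a.\nil$ have $j(n+1)$ prefixes, and put
$\sigma(X_j)\equiv a.B_j$. The \emph{height} of an expression, the supremum of
the number of visible actions on its paths, is invariant under $\approx$.
A path in $S$ with $n$ visible actions contains a cycle with a visible action.
So for $H\in S$ the height of $H\sigma$ is infinite, less than $n$, or between
$j(n+1)+1$ and $j(n+1)+n$ for some $j$. Consequently no $B_j$ is bisimilar to an
element of $S\sigma$ or to another $B_i$.

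Relate $H,K\in S$ if $H\sigma\approx K\sigma$. By \ref{S1}, a weak transition of
$K\sigma$ lifts step by step to $K$, except that its visible step may use
transitions $\sigma(X_i)\tr a\delta_{B_i}$, whose mass then stays in $B_i$.
If $H\tr\alpha\mu$ with $\alpha\in\Act$, a match for
$H\sigma\tr\alpha\mu\sigma$ can use none of these. If $H\tr{X_j}\delta_\nil$, a
match for $H\sigma\tr a\delta_{B_j}$ must use the one for $X_j$ with
probability~$1$. In both cases the match lifts to a match from $K$, so the
relation is a weak bisimulation. The same lifting gives the root condition for
$E$ and $F$.
\end{proof}

\subsection{Guardedness}

As in \cite{FvG}, the relation $E\ug V$ is generated by
\[
 X\ug\{X\}\qquad
 \frac{E\ug V}{E+F\ug V}\qquad
 \frac{F\ug V}{E+F\ug V}\qquad
 \frac{E_i\ug V_i\ \text{ for all }i}{\tau.\psum_ip_iE_i\ug\bigcup_iV_i}\qquad
 \frac{E\ug V\quad V\ne\{X\}}{\rec XE\ug V\setminus\{X\}}.
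\]
We write $E\ug X$ for $E\ug\{X\}$. If this fails, $X$ is \emph{guarded in} $E$.
An expression is \emph{guarded} if $X$ is guarded in $F$ for each of its
subterms $\rec XF$.

If $E\ug V$, then $V$ is nonempty and consists of the free variables of $E$ at
the leaves of the proof. Hence $E\ug X$ is unaffected by substituting, for other
variables, expressions in which $X$ is not free. In particular, guarded
expressions are closed under substitution of guarded expressions, and their
successors are guarded.

\section{Axiomatisation}\label{sec:ax}

\begin{table}[t]
\caption{The system $\Ax$. The system $\Ax_0$ of \cite{FvG} omits
\ax{R7}.}\label{tab:ax}
\centering\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}\hline
\ax{N1}, \ax{N2} & $E+F=F+E$,\qquad $E+(F+G)=(E+F)+G$\\
\ax{N3}, \ax{N4} & $E+E=E$,\qquad $E+\nil=E$\\
\ax{P1} & $P\oplus_pQ=Q\oplus_{1-p}P$\\
\ax{P2} & $P\oplus_p(Q\oplus_{q/(1-p)}R)=(P\oplus_{p/(p+q)}Q)\oplus_{p+q}R$\\
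\ax{P3} & $P\oplus_pP=P$\\\hline
\ax{T1} & $\alpha.(\tau.E\oplus_pP)=\alpha.(E\oplus_pP)$\\
\ax{T2} & $\tau.\psum_ip_i(E_i+F)+F=\tau.\psum_ip_i(E_i+F)$\\
\ax{T3} & $\tau.\psum_ip_i(E_i+\alpha.P_i)+\alpha.\psum_ip_iP_i
           =\tau.\psum_ip_i(E_i+\alpha.P_i)$\\
\ax{T4} & $\alpha.\psum_ip_i(E_i+\tau.P_i)+\alpha.\psum_ip_iP_i
           =\alpha.\psum_ip_i(E_i+\tau.P_i)$\\
\ax{C}  & $\alpha.P+\alpha.Q=\alpha.P+\alpha.(P\oplus_pQ)+\alpha.Q$\\\hline
\ax{R1} & $\rec XE=E\{\rec XE/X\}$\\
\ax{R2} & if $F=E\{F/X\}$ and $X$ is guarded in $E$, then $F=\rec XE$\\
\ax{R3} & $\rec X(\tau.((X+E)\oplus_pP)+F)
           =\rec X(\tau.((X+E)\oplus_pP)+\tau.P+F)$\\
\ax{R4} & $\rec X(X+E)=\rec XE$\\
\ax{R5} & $\rec X(\tau.X+E)=\rec X\tau.E$\\
\ax{R6} & $\rec X(\tau.\psum_ip_i(X+E_i)+F)=\rec X(\tau.X+\sum_iE_i+F)$\\\hline
\ax{R7} & $\rec X((\rec Y(X+E))+F)=\rec X(E\{X/Y\}+F)$,\quad
          $X$ and $Y$ distinct\\\hline
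\end{tabular}
\end{table}

Table~\ref{tab:ax} lists the axioms. Between expressions, $=$ always means
provable equality, with the rules of equivalence and of congruence for all
operators, recursion included. It is preserved by substitution. The new law
\ax{R7} merges two recursions that are summands of each other. With $F\equiv\nil$
and $Y$ not free in $E$ it yields \ax{R4}, which could therefore be dropped.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item For all expressions, $E=F$ in $\Ax$ if and only if $E\simeq F$, if and only
if $E\sigma\simeq F\sigma$ for all closed substitutions $\sigma$.
\item For guarded expressions, the same holds for $\Ax_0$.
\item The identity \eqref{eq:missing} is valid, but not provable in $\Ax_0$.
\end{enumerate}
\end{theorem}

The rest of this section takes place in either system. We use \ax{N1}--\ax{N4}
and \ax{P1}--\ax{P3} tacitly. The latter equate all $P$ denoting the same
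distribution $\mu$, so we may write $\alpha.\mu$. If $\alpha$ is a variable,
$\alpha.\mu$ stands for that variable. Define the preorder $E\sq F$ by $E+F=F$,
and the equivalence $E\sim F$ by $\tau.E=\tau.F$. Then, for distributions $\mu$
and $\nu$:
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $E\sq\tau.E$ and $E\sim\tau.E$, by \ax{T2} and \ax{T1};
\item\label{D2} $\mu\sim\nu$ implies $\alpha.\mu=\alpha.\nu$, by \ax{T1};
\item\label{D3} $\delta_E\tr\alpha\mu$ implies $\alpha.\mu\sq E$, by induction on
transitions using \ax{R1}, followed by \ax{C}.
\end{enumerate}

\begin{lemma}\label{lem:laws}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\tau.\eta\sq\tau.E$ and $0\le p\le\mu(E)$, then
$\alpha.(\mu+p(\eta-\delta_E))\sq\alpha.\mu$.
\item If $\tau.(E\oplus_pP)\sq\tau.E$, then $\tau.P\sq\tau.E$.
\item If $H=G+\sum_j\tau.(H\oplus_{q_j}P_j)$ and $\tau.P_j\sq G$ for all $j$,
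then $H\sim G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume $p>0$ and $\alpha\in\Act$. Write $\mu=\sum_ip_i\delta_{E_i}$
with $p_1=p$ and $E_1\equiv E$. Put $\eta_1=\eta$, and $\eta_i=\delta_{E_i}$ for
$i>1$. By \ax{T1} and \ax{T4},
$\alpha.\mu=\alpha.\psum_ip_i(\tau.E_i+\tau.\eta_i)
\sqsupseteq\alpha.\sum_ip_i\eta_i$.

(ii) A fresh variable $X$ is guarded in $K\equiv\tau.(X\oplus_pP)+\tau.E$, and
$\tau.E=K\{\tau.E/X\}$ by \ax{T1}. So
$\tau.E=\rec XK=\rec X(K+\tau.P)\sqsupseteq\tau.P$ by \ax{R2}, \ax{R3} and
\ax{R1}.

(iii) Let $K\equiv G+\sum_j\tau.(X\oplus_{q_j}P_j)$ with $X$ fresh. Then $X$ is
guarded in $\tau.K$, and $\tau.H=(\tau.K)\{\tau.H/X\}$ by \ax{T1}. Hence
\[
 \tau.H\overset{\ax{R2}}=\rec X\tau.K
 \overset{\ax{R5}}=\rec X(\tau.X+K)
 \overset{\ax{C}}=\rec X(\tau.X+G)
 \overset{\ax{R5}}=\rec X\tau.G
 \overset{\ax{R1}}=\tau.G.\qedhere
\]
\end{proof}

\section{Soundness}\label{sec:sound}

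In this section $=$, $\sq$ and $\sim$ refer to $\Ax$. We attach numerical values
to expressions, check that proofs preserve them, and recover weak transitions
from them by separation.

Let $\mv{\alpha,\mu}$ be the distribution giving mass $\mu(H)$ to the pair
$(\alpha,H)$, and let $\mv X=\mv{X,\delta_\nil}$. The finite set $M(E)$ of
\emph{moves} of $E$ is defined by
\begin{gather*}
 M(\nil)=\emptyset,\qquad M(E+F)=M(E)\cup M(F),\qquad
 M(\alpha.\mu)=\{\mv{\alpha,\mu}\}\ \ (\alpha\text{ visible}),\\
 M(X)=\{\mv X\},\qquad
 M(\tau.\psum_ip_iE_i)=\bigl\{{\textstyle\sum_i}p_iw_i\bigm|
       w_i\in M(E_i)\cup\{\mv{\tau,\delta_{E_i}}\}\bigr\},\\
 M(\rec XE)=\bigl\{w\{\rec XE/X\}\bigm| p\mv X+(1-p)w\in M(E),\ 0\le p<1,\
       X\text{ is no label of }w\bigr\}.
\end{gather*}
Informally, a move records how a silent run ends, and the last clause conditions
on leaving the loop. These clauses are the rules for $\ug$ with probabilities
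added: for a set $V$ of variables, $E\ug V$ holds exactly if some move of $E$
has $V$ as its set of labels. In particular,
\begin{equation}\label{eq:ug}
 E\ug X\quad\text{if and only if}\quad\mv X\in M(E).
\end{equation}

A \emph{test} $g$ gives, for each label $\alpha$, a function $g_\alpha$ from
expressions to $[0,\infty)$. It rewards the pair $(\alpha,H)$ with
$g_\alpha(H)$. The \emph{value} of $E$ is
\[
 v_g(E)=\max\bigl(\{0\}\cup\{g(w)\mid w\in M(E)\}\bigr).
\]
Writing $\vee$ for maximum, we have $v_g(\nil)=0$, $v_g(X)=g_X(\nil)$ and
\begin{equation}\label{eq:val}
 v_g(E+F)=v_g(E)\vee v_g(F),\quad
 v_g(\tau.\mu)=(g_\tau\vee v_g)(\mu),\quad
 v_g(\alpha.\mu)=g_\alpha(\mu)\ \ (\alpha\text{ visible}).
\end{equation}
For $r\ge0$, the test $g[X\mapsto G,r]$ rewards every pair with label $X$ by
$r$, and every other pair $(\alpha,H)$ by $g_\alpha(H\{G/X\})$.

\begin{lemma}\label{lem:val}\leavevmode
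\begin{enumerate}[label=\upshape(\roman*)]
\item Let $A\equiv\rec XE$ and $\varphi(r)=v_{g[X\mapsto A,r]}(E)$. Then
$v_g(A)$ is the least $r\ge0$ with $\varphi(r)\le r$. It is a fixed point of
$\varphi$, and the only one if $X$ is guarded in $E$.
\item $v_g(E\{G/X\})=v_{g[X\mapsto G,r]}(E)$ for $r=v_g(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\varphi$ is the maximum of $0$ and the affine functions
$pr+(1-p)g(w\{A/X\})$, one for each move $p\mv X+(1-p)w$ of $E$. For $p=1$ this
is $r$. For $p<1$ it is at most $r$ exactly if $g(w\{A/X\})\le r$, with equality
exactly if $g(w\{A/X\})=r$. This gives the first two claims. If $X$ is guarded,
all slopes are below $1$ by \eqref{eq:ug}, so $\varphi$ is a contraction.

(ii) Use induction on $E$. Only $E\equiv\rec YK$, with $Y$ fresh, is not
immediate from \eqref{eq:val}. Since $Y$ does not occur in the moves of $G$,
updating $g$ at $Y$ does not change the value of $G$. By (i) and induction, the
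two sides are therefore the least $s$ with $v_h(K)\le s$, for
\[
 h=g[Y\mapsto E\{G/X\},s][X\mapsto G,r]\quad\text{and}\quad
 h=g[X\mapsto G,r][Y\mapsto E,s]
\]
respectively. These tests coincide, as
$H\{G/X\}\{E\{G/X\}/Y\}\equiv H\{E/Y\}\{G/X\}$.
\end{proof}

Call $g$ \emph{admissible} if every $g_\alpha$ is constant on $\sim$-classes,
and $g_\alpha(H)\ge g_\alpha(\eta)$ whenever $\alpha\ne\tau$ and $H\tr\tau\eta$.
In that case $g[X\mapsto G,r]$ is admissible too, because substitution preserves
$\sim$ and $\tau$-transitions. Moreover, it depends on $G$ only up to provable
equality.

\begin{lemma}\label{lem:inv}
If $E=F$, then $v_g(E)=v_g(F)$ for every admissible $g$.
\end{lemma}
\begin{proof}
We use induction on proofs. For an equation $P=Q$ the claim is that
$v_g(\alpha.P)=v_g(\alpha.Q)$ for all actions $\alpha$. By \eqref{eq:val}, sums
become maxima and $v_g(\alpha.\mu)$ is affine in $\mu$. With $\sim$-invariance,
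this settles \ax{N1}--\ax{N4}, \ax{P1}--\ax{P3}, \ax{C}, and all congruence
rules except that for recursion. For \ax{T1}, \ref{D1} gives
$g_\alpha(\tau.E)=g_\alpha(E)$, and hence also
$(g_\tau\vee v_g)(\tau.E)=(g_\tau\vee v_g)(E)$. The inequality
$v_g(\tau.\mu)\ge v_g(\mu)$ gives \ax{T2}, \ax{T3}, and \ax{T4} for
$\alpha=\tau$. For visible $\alpha$, \ax{T4} follows from
$g_\alpha(E_i+\tau.P_i)\ge g_\alpha(P_i)$.

Lemma~\ref{lem:val} gives \ax{R1} at once. In an application of \ax{R2}, the
conclusion $F=\rec XE$ is provable, so
$g[X\mapsto F,r]=g[X\mapsto\rec XE,r]$. By induction and
Lemma~\ref{lem:val}(ii), $v_g(F)$ is then a fixed point of $\varphi$, and
therefore equals $v_g(\rec XE)$.

All remaining cases conclude $A=B$ for two recursions on $X$. Fix $r$ and let
$h=g[X\mapsto A,r]=g[X\mapsto B,r]$. By Lemma~\ref{lem:val}(i), it suffices that
one body has $v_h$-value at most $r$ exactly if the other has. For the
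congruence rule this holds by induction, and for \ax{R4} because $v_h(X)=r$.
\begin{description}
\item[\ax{R3}.] The summand $\tau.((X+E)\oplus_pP)$ has value at least
$pr+(1-p)v_h(\tau.P)$. If this is at most $r$, so is $v_h(\tau.P)$.
\item[\ax{R5}.] The conditions are $h_\tau(X)\vee v_h(E)\le r$ and
$h_\tau(E)\vee v_h(E)\le r$. Here $h_\tau(X)=h_\tau(E)$, since
$B=\tau.E\{B/X\}\sim E\{B/X\}$.
\item[\ax{R6}.] An average of numbers $\ge r$ is $\le r$ only if all equal $r$.
So the left condition says that all $h_\tau(X+E_i)$, all $v_h(E_i)$ and
$v_h(F)$ are at most $r$. The right one says the same with $h_\tau(X)$ for
$h_\tau(X+E_i)$. These numbers agree, since $B=B+E_i\{B/X\}$ by \ax{R1}.
\item[\ax{R7}.] Let $L\equiv\rec Y(X+E)$. By Lemma~\ref{lem:val}(i),
$v_h(L)$ is the least $s\ge r$ with $v_{h[Y\mapsto L,s]}(E)\le s$. So
$v_h(L)\le r$ exactly if $v_{h[Y\mapsto L,r]}(E)\le r$. By \ax{R1},
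$A\sq L\{A/X\}\sq A$, whence $h[Y\mapsto L,r]=h[Y\mapsto X,r]$. By
Lemma~\ref{lem:val}(ii), the condition becomes $v_h(E\{X/Y\})\le r$.\qedhere
\end{description}
\end{proof}

We now relate values to transitions. A nonnegative function $u$ on expressions
is a \emph{bound} for $g$ if, for every $H\tr\alpha\mu$, we have
$u(H)\ge g_\alpha(\mu)$ when $\alpha\ne\tau$, and $u(H)\ge(g_\tau\vee u)(\mu)$
when $\alpha=\tau$.

\begin{lemma}\label{lem:bound}
If $u$ is a bound for $g$, then $v_g(E)\le u(E)$ for all $E$.
\end{lemma}
\begin{proof}
Use induction on $E$, for all $g$ and $u$ at once. Lowering each $u(H)$ to the
maximum of $0$ and the right-hand sides above gives another bound. So we may
assume that $u(H)$ is a monotone function of the set of transitions of $H$.
All cases but $E\equiv\rec XK$ then follow from \eqref{eq:val}. In that case put
$r=u(E)$. By \ref{S1}, $H\mapsto u(H\{E/X\})$ is a bound for $g[X\mapsto E,r]$.
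Induction gives $v_{g[X\mapsto E,r]}(K)\le u(K\{E/X\})=r$, and
Lemma~\ref{lem:val}(i) gives $v_g(E)\le r$.
\end{proof}

\begin{lemma}[Separation]\label{lem:sep}
Suppose $E\tr\alpha\mu$ and $v_g(E)\le v_g(F)$ for all admissible $g$. Then
$F\wt\alpha\nu$ for some $\nu\sim\mu$.
\end{lemma}
\begin{proof}
Let $D(H)$ be the set of all $\nu$ such that
$H\To\gamma\ge\gamma'\tr\alpha\To\nu$ for some $\gamma,\gamma'$. It is compact,
convex and contains $0$. Its elements of mass $1$ are the targets of
$H\wt\alpha$. Suppose that no $\nu\in D(F)$ satisfies $\nu\sim\mu$. Separating
the vectors of masses of $\sim$-classes, we get a $\sim$-invariant function $f$
with finitely many values and $f(\mu)>f(\nu)$ for all $\nu\in D(F)$. Since
$|\nu|\le1=|\mu|$, we may add a positive constant and assume $f\ge0$. Put
\[
 u(H)=\max\{f(\nu)\mid\nu\in D(H)\},\qquad m(H)=\max\{f(\nu)\mid H\To\nu\}.
\]
Then $u(H)\ge m(\eta)$ for $H\tr\alpha\eta$, and $u(H)\ge u(\eta)$ for
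$H\tr\tau\eta$. It suffices to find an admissible $g$ with $g_\alpha\ge f$ and
$v_g\le u$, since \ref{D3} and Lemma~\ref{lem:inv} then give the contradiction
\[
 f(\mu)\le v_g(\alpha.\mu)\le v_g(E)\le v_g(F)\le u(F)<f(\mu).
\]

Let $h$ be the admissible test with $h_\tau=f$ and all other rewards $0$, and
let $u_0(H)=\max(\{0\}\cup\{m(\eta)\mid H\tr\tau\eta\})$. As $f\vee u_0\le m$,
the function $u_0$ is a bound for $h$, so $v_h\le u_0$. If $\alpha=\tau$, then
$u_0\le u$ and we take $g=h$.

Otherwise put $g_\alpha(H)=v_h(\tau.H)=(f\vee v_h)(H)$, with all other rewards
$0$. This test is admissible by Lemma~\ref{lem:inv}, since $H\tr\tau\eta$
implies $\tau.\eta\sq\tau.H$. As $f\le g_\alpha\le m$, the function $u$ is a
bound for $g$, and Lemma~\ref{lem:bound} applies.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $E=F$ in $\Ax$, then $E\simeq F$.
\end{theorem}
\begin{proof}
Let $H\sim K$ and $H\tr\alpha\mu$. Since $H\sq\tau.H=\tau.K$,
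Lemmas~\ref{lem:inv} and~\ref{lem:sep} give $\tau.K\wt\alpha\nu\sim\mu$, and
$K\wt{\hat\alpha}\nu$ by Lemma~\ref{lem:first}. So $\sim$ is a weak
bisimulation. Applying Lemmas~\ref{lem:inv} and~\ref{lem:sep} to $E$ and $F$
themselves gives $E\simeq F$.
\end{proof}

\section{Completeness}\label{sec:compl}

All equations in this section are proved in $\Ax_0$, except in
Theorem~\ref{thm:guard}.

\subsection{Saturation}

\begin{theorem}[Saturation]\label{thm:sat}
If $E\wt\alpha\nu$, then $\alpha.\nu\sq E$.
\end{theorem}
\begin{proof}
We first show, for distributions, that
\begin{equation}\label{eq:sat}
 \mu\To\nu\quad\text{implies}\quad\alpha.\nu\sq\alpha.\mu .
\end{equation}
By Lemma~\ref{lem:flow}, it suffices to derive the conclusion from
\eqref{eq:flow} under the weaker assumption $\tau.\eta_i\sq\tau.E_i$ for all
$i$. We use induction on $n$, the case $n=0$ being trivial. Let $H\equiv E_n$.
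If $\eta_n=\delta_H$, drop the last term. Otherwise write
$\eta_n=p\delta_H+(1-p)\eta$ with $\eta(H)=0$. The last term is then
$x(\eta-\delta_H)$ with $x>0$, and $\tau.\eta\sq\tau.H$ by
Lemma~\ref{lem:laws}(ii). Evaluating \eqref{eq:flow} at $H$ shows that
$m=\mu(H)+\sum_{i<n}x_i\eta_i(H)$ is at least $x$. For a distribution $\gamma$,
put
\[
 \gamma'=\gamma+\tfrac xm\,\gamma(H)\,(\eta-\delta_H),
 \qquad\text{so that}\qquad
 \nu=\mu'+\sum_{i<n}x_i(\eta_i'-\delta_{E_i}).
\]
Lemma~\ref{lem:laws}(i) gives $\tau.\eta_i'\sq\tau.\eta_i\sq\tau.E_i$ and
$\alpha.\mu'\sq\alpha.\mu$. Induction gives $\alpha.\nu\sq\alpha.\mu'$, proving
\eqref{eq:sat}.

By \eqref{eq:sat}, it remains to show $\alpha.\eta\sq E$ when
$E\To\tr\alpha\eta$. By Lemma~\ref{lem:first}(ii), \ax{C} and \ref{D3}, we may
assume $\delta_E\tr\tau\gamma_1\To\gamma\tr\alpha\eta$. Now
$\alpha.\eta\sq\tau.\gamma$ by \ref{D3} and \ax{T3}, or \ax{T2} if $\alpha$ is a
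variable, and $\tau.\gamma\sq\tau.\gamma_1\sq E$.
\end{proof}

\begin{corollary}\label{cor:ug}
The statements $E\ug X$, $E\wt X\delta_\nil$ and $X\sq E$ are equivalent.
\end{corollary}
\begin{proof}
If $E\ug X$, then $v_g(X)\le v_g(E)$ for all $g$ by \eqref{eq:ug}, so
$E\wt X\delta_\nil$ by Lemma~\ref{lem:sep}. This implies $X\sq E$ by
saturation. If $X\sq E$, let $g$ reward label $X$ with $1$ and the others with
$0$. Then $v_g(E)\ge1$ by Lemma~\ref{lem:inv}, so $\mv X\in M(E)$.
\end{proof}

\subsection{Reduction to guarded expressions}

\begin{theorem}\label{thm:guard}
In $\Ax$, every expression equals a guarded one.
\end{theorem}
\begin{proof}
By structural induction it suffices to treat $\rec X(T+F_1+\dots+F_n)$, where
the $F_i$ are guarded and $T$ is $\nil$ or $\tau.X$. We use induction on the
total size of the $F_i$. If $X$ is guarded in every $F_i$, the expression is
guarded, or becomes so by \ax{R5}. Otherwise, say $F_1\ug X$. There are four
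cases, each of which lowers the total size.
\begin{itemize}
\item If $F_1\equiv X$, delete it by \ax{R4}.
\item If $F_1$ is a sum, replace it by its two summands.
\item If $F_1\equiv\tau.\psum_ip_iG_i$, then every $G_i\ug X$, so $G_i=X+G_i$ by
Corollary~\ref{cor:ug}. By \ax{R6}, replace $F_1$ by the $G_i$, and $T$ by
$\tau.X$.
\item If $F_1\equiv\rec YG$, then $F_1=X+F_1=(X+G)\{F_1/Y\}$, so
$F_1=\rec Y(X+G)$ by \ax{R2}. By \ax{R7}, replace $F_1$ by the guarded
expression $G\{X/Y\}$.\qedhere
\end{itemize}
\end{proof}

\subsection{Solving equations}

\begin{lemma}[Existence]\label{lem:exist}
For expressions $S_1,\dots,S_n$ and distinct variables $X_1,\dots,X_n$, there are
recursions $Q_1,\dots,Q_n$ such that $Q_i$ has unfolding $S_i\{\vec Q/\vec X\}$.
\end{lemma}
\begin{proof}
Use induction on $n$. Let $R\equiv\rec{X_n}S_n$, and let
$\theta=\{Q_i/X_i\mid i<n\}$ be obtained from the expressions $S_i\{R/X_n\}$,
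$i<n$. Put $Q_n\equiv R\theta$. For every $i\le n$, the unfolding of $Q_i$ is
$S_i\{R/X_n\}\theta\equiv S_i\{\vec Q/\vec X\}$.
\end{proof}

For a map $Q$ from expressions to expressions, let $Q\mu$ be the image of $\mu$
under $Q$, and put
\[
 N(H)\equiv\sum\{\alpha.Q\mu\mid H\tr\alpha\mu\}.
\]

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $S$ be a state space with $N(s)\sim Q(s)$ for all $s\in S$. Then $s=N(s)$
for every guarded $s\in S$.
\end{lemma}
\begin{proof}
For a substitution $\sigma$, put $\bar\sigma(X)\equiv N(\sigma(X))$. We show by
induction on guarded $K$ that
\[
 K\bar\sigma=N(K\sigma)\quad\text{whenever all successors of $K\sigma$ lie in
 $S$.}
\]
The identity substitution then gives the lemma, as $N(X)\equiv X$. The cases of
$\nil$, variables and sums are immediate. If $K\equiv\alpha.\psum_ip_iK_i$, then
$K_i\sigma\in S$, so $K_i\bar\sigma=N(K_i\sigma)\sim Q(K_i\sigma)$, and \ref{D2}
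applies.

Let $K\equiv\rec XG$, with $X$ fresh and $\sigma(X)\equiv X$. Under the
substitution $\sigma[X\mapsto K\sigma]$, the body $G$ becomes the unfolding of
$K\sigma$, which has the same transitions as $K\sigma$. Induction thus gives
$(G\bar\sigma)\{N(K\sigma)/X\}=N(K\sigma)$. Since $X$ is guarded in
$G\bar\sigma$, \ax{R2} gives $N(K\sigma)=K\bar\sigma$.
\end{proof}

\subsection{The quotient}

Fix a state space $S\ni\nil$. Call $s\tr\alpha\mu$ \emph{inert} if $\alpha=\tau$
and $\mu\approx\delta_s$. Lemma~\ref{lem:exist}, with one variable for each
$\approx$-class, gives expressions $Q(s)$, depending only on the class of
$s\in S$, such that
\begin{equation}\label{eq:quot}
 Q(s)=\sum\{\alpha.Q\mu\mid t\in S,\ t\approx s,\
        t\tr\alpha\mu\text{ is not inert}\}
\end{equation}
and both sides have the same transitions. For the class of $\nil$ the sum is
empty, and we use $\nil$ itself instead of a variable. Outside $S$, the map $Q$
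is arbitrary.

\begin{lemma}\label{lem:quot}
$N(s)\sim Q(s)$ for all $s\in S$.
\end{lemma}
\begin{proof}
The pairs $(s,Q(s))$ form a weak bisimulation. Indeed, $Q(s)$ matches an inert
transition of $s$ by idling, and any other directly. Conversely, a transition
$Q(s)\tr\alpha Q\mu$ comes from some $t\tr\alpha\mu$ with $t\approx s$, so
$s\wt{\hat\alpha}\nu\approx\mu$, and $Q\nu=Q\mu$. It follows that
$N(s)\approx s\approx Q(s)$, and that bisimilar distributions over the state
space $Q(S)$ are identical.

An inert transition of $s$ contributes the summand $\tau.Q(s)$ to $N(s)$. Any
other contributes a summand of \eqref{eq:quot}. So if $s$ has an inert
transition, then $N(s)=\tau.Q(s)\sim Q(s)$ by \ref{D1}.

Otherwise $N(s)\sq Q(s)$. Each summand $\alpha.\eta$ of \eqref{eq:quot} has a
match $N(s)\wt{\hat\alpha}\nu\approx\eta$. If $\alpha\ne\tau$, then $\nu$ is
supported in $Q(S)$, so $\nu=\eta$, and $\alpha.\eta\sq N(s)$ by saturation.
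If $\alpha=\tau$, write $\nu=q\delta_{N(s)}+(1-q)\nu'$ as in
Lemma~\ref{lem:first}(i). We have $q<1$, since inert transitions were omitted.
So $\nu'$ is supported in $Q(S)$, and
\[
 \eta=q\delta_{Q(s)}+(1-q)\nu',\qquad\tau.\nu'\sq N(s),
\]
again by saturation. Thus, in $Q(s)=N(s)+Q(s)$, every summand of
\eqref{eq:quot} is either absorbed by $N(s)$ or has the form
$\tau.(Q(s)\oplus_qP)$ with $\tau.P\sq N(s)$. Apply Lemma~\ref{lem:laws}(iii).
\end{proof}

\subsection{Assembling all parts}

\begin{theorem}[Completeness]\label{thm:compl}
If $E\simeq F$, then $E=F$ in $\Ax$. If $E$ and $F$ are also guarded, then $E=F$
in $\Ax_0$.
\end{theorem}
\begin{proof}
We first show that $H\approx K$ implies $H\sim K$, and that every $H$ equals
$\sum\{\alpha.\mu\mid H\tr\alpha\mu\}$, for guarded $H$ and $K$. Take a state
space $S\ni H,K,\nil$ of guarded expressions. Lemmas~\ref{lem:unique}
and~\ref{lem:quot} give $s=N(s)\sim Q(s)$ for all $s\in S$. The first claim
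follows as $Q(H)\equiv Q(K)$, and the second by \ref{D2}.

Now let $E\simeq F$ with both guarded. Each $E\tr\alpha\mu$ has a match
$F\wt\alpha\nu\approx\mu$, so $\alpha.\mu=\alpha.\nu\sq F$ by the first claim,
\ref{D2} and saturation. By the second claim $E\sq F$. Symmetrically $F\sq E$.

For arbitrary $E\simeq F$ we work in $\Ax$, where the first claim extends to all
expressions by Theorems~\ref{thm:guard} and~\ref{thm:sound}. So again
$\alpha.\mu\sq F$ for each $E\tr\alpha\mu$. Let $E_0$ be the sum of these terms,
and $E'=E$ a guarded expression. Each $E'\tr\alpha\mu$ has a match
$E\wt\alpha\nu\approx\mu$ by soundness. Since $E_0$ has the same transitions as
$E$, Lemma~\ref{lem:first}(ii) gives $E_0\wt\alpha\nu$, so
$\alpha.\mu=\alpha.\nu\sq E_0$. Hence $E=E'\sq E_0\sq F$, and symmetrically.
\end{proof}

Parts (a) and (b) of Theorem~\ref{thm:main} follow from
Theorems~\ref{thm:sound} and~\ref{thm:compl}, Lemma~\ref{lem:open}, and the
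closure of provable equality under substitution.

\section{Incompleteness without \ax{R7}}\label{sec:counter}

The left-hand side of \eqref{eq:missing} is $\rec XL$, where
\[
 L\equiv\rec Y\bigl(a.\nil+\tau.(X\oplus_{1/2}\tau.(X\oplus_{1/2}Y))\bigr).
\]
Here $L$ is guarded and $L\ug X$. The last case in the proof of
Theorem~\ref{thm:guard}, followed by \ax{T1}, \ax{R5} and \ax{R1}, gives in
$\Ax$
\[
 \rec XL=\rec X(a.\nil+\tau.(X\oplus_{1/2}\tau.X))
        =\rec X(a.\nil+\tau.X)=\tau.a.\nil .
\]
So \eqref{eq:missing} is valid. To see that $\Ax_0$ cannot prove it, we isolate a
property of $L$ that \ax{R3}--\ax{R6} cannot remove. We then give every
recursion with that property an extra action, and show that $\Ax_0$ does not
notice.

Fix $X$. A transition $H\tr\tau\mu$ is \emph{safe} if $H'\ug X$ for every $H'$ in
the support of $\mu$. A \emph{safe path} repeatedly passes from the source of a
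safe transition to a member of its support. Call $H$ \emph{$X$-restless} if it
starts an infinite safe path that changes $\approx$-class infinitely often.

The expression $L$ is $X$-restless. With $L'\equiv\tau.(X\oplus_{1/2}L)$, the
path $L,L',L,L',\dots$ is safe. Moreover $L\not\approx L'$, because $L$ has an
$a$-transition, whereas the only transition of $L'$ sends half its mass to $X$.

\begin{lemma}\label{lem:restless}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $H$ is $X$-restless, then $H\ug X$.
\item If $H$ is $X$-restless and $H\approx K$, then $K$ is $X$-restless.
\item In every instance $\rec XH=\rec XK$ of \ax{R3}--\ax{R6}, the body $H$ is
$X$-restless if and only if $K$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be the value under the test rewarding label $X$ with $1$ and the others
with $0$. Then $v\le1$, and $v(H)=1$ exactly if $H\ug X$. By \ref{D3} and
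Lemma~\ref{lem:inv}, $v(H)\ge v(\mu)$ for $H\tr\tau\mu$. This gives (i).

(ii) Let $H\tr\tau\mu$ be safe, with $H'$ in the support of $\mu$, and take
$K\To\nu\approx\mu$. By Corollary~\ref{cor:ug} and Lemma~\ref{lem:transfer},
$v(\nu)=1$. Along the truncations of the derivation, $v$ is nonincreasing with
limit $1$, so it is constantly $1$. Hence the derivation uses only safe
transitions, and a safe path, possibly empty, leads from $K$ to some
$K'\approx H'$. Concatenating such paths proves the claim.

(iii) An expression is restless exactly if one safe step leads from it to a
restless one. So $X$ and $\tau.X$ are not restless; a sum is restless exactly if
a summand is; and $\tau.\psum_ip_iH_i$ is restless exactly if all $H_i\ug X$ and
some $H_i$ is restless. In \ax{R3}, if $\tau.P$ is restless, then so is
$\tau.((X+E)\oplus_pP)$. In \ax{R4} and \ax{R5}, using (i), each body is restless
exactly if $E$ is. In \ax{R6}, each is restless exactly if $F$ or some $E_i$ is.
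\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Call a closed recursion $\rec XH$ \emph{marked} if $H$ is $X$-restless. Take a
new action $c\notin\Act$. For a closed substitution $\rho$, we translate $E$ into
an expression $E^\rho$ over $\Act\cup\{c\}$ with the same free variables. The
translation fixes $\nil$ and variables, and commutes with prefixes and both
choices. For $A\equiv\rec XE$, let
\[
 A^\rho\equiv\rec X(E'+Z),\qquad E'\equiv E^{\rho[X\mapsto A\rho]},\qquad
 Z\equiv\begin{cases}c.\nil&\text{if $A\rho$ is marked,}\\
                     \nil&\text{otherwise.}\end{cases}
\]
Thus $\rho$ serves only to decide the marks. The translation does not affect
$\ug$. So by Lemma~\ref{lem:restless}(i) and Corollary~\ref{cor:ug},
\begin{equation}\label{eq:mark}
 \text{if $A\rho$ is marked, then $E\ug X$ and $X\sq E'$.}
\end{equation}
Two further facts follow by structural induction on $E$.
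\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $E^\rho$ depends only on the values of $\rho$ at the free
variables of $E$, and on these only up to provable equality. Indeed, provably
equal bodies receive the same mark, by soundness and
Lemma~\ref{lem:restless}(ii).
\item\label{M2} $(E\{G/X\})^\rho\equiv E^{\rho[X\mapsto G\rho]}\{G^\rho/X\}$.
Indeed, for a recursion $E$ both sides consult the mark of the same closed
expression $E\{G/X\}\rho$.
\end{enumerate}

We show by induction on proofs in $\Ax_0$ that $E=F$ implies $E^\rho=F^\rho$ for
all $\rho$, and likewise for probabilistic expressions. Axioms and rules that do
not mention recursion translate into instances of themselves. Let $A$, $E'$ and
$Z$ be as above.
\begin{description}
\item[\ax{R1}.] We have $A^\rho=E'\{A^\rho/X\}+Z$, and by \ref{M2} the first
summand translates the unfolding of $A$. If $Z\equiv c.\nil$, then
$Z\sq A^\rho\sq E'\{A^\rho/X\}$ by \eqref{eq:mark}. So $Z$ can be dropped.
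\item[\ax{R2}.] The conclusion gives $F\rho=A\rho$, so $F^\rho=E'\{F^\rho/X\}$
by induction, \ref{M2} and \ref{M1}. As $X$ is guarded in $E$, it is guarded in
$E'$, and $Z\equiv\nil$ by \eqref{eq:mark}. Hence $F^\rho=A^\rho$ by \ax{R2}.
\end{description}
The other cases conclude $A=B$ for two recursions on $X$. Since $A\rho=B\rho$,
\ref{M1} lets us translate both bodies with the same substitution. The marks
agree, by soundness and Lemma~\ref{lem:restless}(ii) for the congruence rule, and
by Lemma~\ref{lem:restless}(iii) for \ax{R3}--\ax{R6}. The congruence rule now
follows by induction. Each of \ax{R3}, \ax{R4} and \ax{R6} translates into an
instance of itself, with $Z$ included in the arbitrary summand. So does \ax{R5}
when $Z\equiv\nil$. For \ax{R5} with $Z\equiv c.\nil$, let $G$ be the translation
of the expression $E$ in that axiom. Then $G\ug X$ by \eqref{eq:mark}, so
$G=X+G$, and \ax{R6} gives
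\[
 \rec X(\tau.G+Z)=\rec X(\tau.(X+G)+Z)=\rec X(\tau.X+G+Z).
\]
This completes the induction.

The closed recursion $\rec XL$ is marked, so its translation has a
$c$-transition. The translation of $\tau.a.\nil$ is $\tau.a.\nil$, which cannot
match it. By soundness over $\Act\cup\{c\}$, the two translations are not
provably equal. Hence \eqref{eq:missing} is not provable in $\Ax_0$.
\end{proof}

It follows that $\Ax_0$ equates $\rec XL$ with no guarded expression $G$.
Otherwise $G\simeq\tau.a.\nil$ by soundness of $\Ax$, and
Theorem~\ref{thm:main}(b) would yield \eqref{eq:missing} in $\Ax_0$. This locates
the error in the reduction to guarded expressions in \cite[Section~5.1]{FvG}.
Following Milner, that proof unfolds each inner guarded recursion once, and
concludes that the remaining copies contain no unguarded occurrence of an outer
variable. The conclusion is correct when guards are visible actions. In $L$,
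however, $Y$ is guarded only because the silent route to it loses probability to
$X$. A copy of $L$ therefore stays on a safe path, however often $L$ is unfolded.

\section{Conclusion and further work}\label{sec:concl}

The axioms of Fischer and van Glabbeek are sound for infinitary probabilistic
weak congruence and complete for guarded expressions. They become complete for
all finite-state expressions once \ax{R4} is generalised to \ax{R7}, a law used
in a single case of the reduction to guarded expressions.

The law \ax{R7} is a relative of the double dagger identity
$\rec X\rec YE=\rec XE\{X/Y\}$ of iteration theories \cite{BE93}. We have not
determined whether that identity could take its place. It would also be
interesting to adapt the quotient argument to probabilistic branching
bisimilarity with recursion, where saturation is unavailable.

\end{document}
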